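\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\tH}{\tilde H}
\newcommand{\tp}{\mathrm{top}}
\newcommand{\nx}{\mathrm{next}}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\wt}{wt}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\numberwithin{equation}{section}

\title{The homology of finite subset spaces of closed surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\exp_kX$ be the space of non-empty subsets of $X$ with at most $k$
elements. We calculate the homology of $\exp_k\Sigma$ over every field, for
every closed surface $\Sigma$ and every $k$. We determine the integral
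homology completely for the two-sphere and for all non-orientable surfaces.
For the remaining surfaces we determine it except for the orders of the
$2$--primary cyclic summands.
\end{abstract}

\section{Introduction}

The non-empty subsets of a space $X$ with at most $k$ elements form a quotient
$\exp_kX$ of $X^k$, called the $k$th finite subset space of $X$. Its homotopy
type depends only on that of $X$, and it is stratified by unordered
configuration spaces.

Tuffley calculated the homology of these spaces for graphs~\cite{graphs} and
began the study of closed surfaces in~\cite{surfaces}. He found the rational
homology and top three integral groups of $\exp_kS^2$, its whole integral
homology for $k\le5$, the top two groups of $\exp_k\Sigma$, and the cohomology
of $\exp_3\Sigma$ for orientable $\Sigma$. Later work has treated connectivity
and top homology~\cite{KS}, rational homotopy~\cite{FT}, the cases
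$k\le4$~\cite{Ta1}, and the Euler characteristic~\cite{Ta2}. A calculation for
$S^2$ with field coefficients was announced in~\cite[Remark~7.3]{KS}.
Recently Mostovoy~\cite{Mo} found the rational homology of $\exp_kS^d$ and its
top $d$ integral groups, recovering Tuffley's results when $d=2$.

Here we treat all closed surfaces, all $k$ and all dimensions. We convert
Tuffley's cell structure into a filtered complex of cochains on the additive
group. The associated graded complex belongs to the configuration spaces of
the punctured surface, and was studied by Markaryan~\cite{Ma} for the plane
and by Bianchi and Stavrou~\cite{BS} in higher genus. Our task is to find how
its classes cancel in the spectral sequence. As in~\cite{Mo} we use the fact
that they must all cancel. We exhibit classes that are hit, and show by
counting that there are no others.

\subsection{Finite subset spaces}

Let $\exp_k(X,*)\subseteq\exp_kX$ consist of the subsets containing a basepoint
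$*$. The following splitting, suggested by~\cite[Lemma~1]{surfaces}, lets us
work entirely with these based spaces.

\begin{theorem}\label{split}
If $X$ is the realisation of a pointed simplicial set then, for $k\ge1$ and
any coefficients,
\[
\tH_*(\exp_kX)\cong\tH_*(\exp_k(X,*))\oplus\tH_*(\exp_{k+1}(X,*)).
\]
\end{theorem}

For a closed surface $\Sigma$ and a field $\F$ we therefore put
\[
P=\sum_{n,i\ge0}\dim\tH_i(\exp_{n+1}(\Sigma,*);\F)\,s^ny^i .
\]
The reduced Betti numbers of $\exp_k\Sigma$ are then given by the coefficient
of $s^k$ in $(1+s)P$. Throughout the paper $u=sy$.

\subsection{Summary of main results}

Fix a prime $p$. A \emph{monomial} $\mu$ is a product of \emph{letters}
$x_0<v_1<x_1<v_2<x_2<\cdots$, written in order, in which no $x_i$ is repeated.
Set $[x_i]=u^{2p^i}y$ and $[v_i]=u^{2p^i}y^2$, and extend this
multiplicatively. Replacing each $x_i$ in $\mu$ by the number $2p^i-1$, and
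each $v_i$ by \emph{two} copies of $p^i-1$, gives the \emph{costs}
$c_1\le\dots\le c_q$ of $\mu$. Let
\[
c(\mu)=c_1,\qquad r_g(\mu)=\max\{r\le q: c_1+\dots+c_r\le g\},\qquad
\kappa(n)=\min\bigl\{j\ge1:p\mid\tbinom{n+j}{j}\bigr\},
\]
with $c(1)=\kappa(0)=\infty$. Define
\begin{gather*}
E_g=\sum_\mu[\mu]s^{r_g(\mu)},\qquad
\Delta_g=\sum_{n\ge0}\ \sum_{c(\mu)<\kappa(n)}(uy)^n[\mu]s^{r_g(\mu)},\qquad
S_l=\prod_{i\ge l}\frac{1+[x_i]}{1-[v_i]},\\
Q_g=\frac1{1-s}\Bigl(\frac{E_g}{1-uy}-1-(1+y^{-1})\Delta_g\Bigr),\qquad
K_m=\frac{(1-u)^{-m}-1}{1+u}.
\end{gather*}
Let $A_\ell$ be the adjacency matrix of the path with vertices
$1,\dots,\ell-1$, where $\ell\le\infty$, and let $\tau_g(\ell,\nu)$ be the
$(1,\nu)$ entry of $(2+A_\ell)^g$. Put
\begin{multline*}
W_g=\frac{u^g}{(1-u^2)^{2g}}\Bigl(u^2y\,\tau_g(\infty,1)\\
+\sum_{l\ge1}\bigl(u^2y\,\tau_g(p^l,1)(S_l-S_{l+1})
+u^{p^l+2}y^2\,\tau_g(p^l,p^l-1)S_l\bigr)\Bigr).
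\end{multline*}
Finally define $Y_g$ and $\Lambda_g$ by $Y_0=E_0$, $\Lambda_0=0$ and
\begin{equation}\label{rec}
Y_{g+1}=\frac{(1+u)^2Y_g-(1+y^{-1})W_g}{(1-u^2)^2},\qquad
u\Lambda_{g+1}=\frac{W_g}{(1-u^2)^2}-\Lambda_g-\frac{E_g-E_{g+1}}{1-s}.
\end{equation}
For $p=0$ we use the same definitions, with $x_0$ the only letter,
$\kappa=\infty$, and the sum over $l$ omitted.

\begin{theorem}\label{field}
Let $\Sigma$ be a closed surface of genus $g$, and let $\F$ have characteristic
$p\ge0$.
\begin{enumerate}
\item[(a)] If $\Sigma$ is orientable and $p\ne2$ then
\[
P=Q_g+\frac{Y_g-E_g+(s+u)\Lambda_g}{(1+u)(1-uy)}.
\]
\item[(b)] If $p=2$ then $P=Q_0+K_mE_0/(1-uy)$, where $m=\dim H_1(\Sigma;\F)$.
\item[(c)] If $\Sigma$ is non-orientable and $p\ne2$ then $P=K_{g-1}$.
\end{enumerate}
\end{theorem}

By universal coefficients this gives the rank of each integral group, and its
number of $p$--primary cyclic summands for every $p$. To know the group it
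remains to list the summands of order greater than $p$.

\begin{theorem}\label{integral}
Fix $n$ and a prime $p$. For $1\le N\le n$ write $j=n-N$ and $a=\ord_pN$. In
the following cases the summands $\Z/p^b$ of $H_*(\exp_{n+1}(\Sigma,*);\Z)$
with $b\ge2$ are exactly those listed, entries with exponent less than two
being discarded.
\begin{enumerate}
\item[(a)] Let $\Sigma$ be orientable of genus $g$, with $p$ odd or $g=0$, and
put $\theta_i=p^i+r_g(x_i)$. There is one $\Z/p^{a-i}$ in dimension $2N$
whenever $\theta_i\le j<\theta_{i+1}$.
\item[(b)] Let $\Sigma$ be non-orientable of genus $g$. There is no odd
torsion. For $p=2$ and each $N>n/2$ there is one $\Z/2^{\min(a,j)+1}$ in
dimension $2N-1$ and, if $j\ge1$, one
$\Z/2^{\min(a,j)-\lfloor\log_2j\rfloor}$ in dimension $2N$. For each $N<n/2$
there are copies of $\Z/2^{a+1}$ in dimension $n$, their number being the
coefficient of $u^{n-2N}$ in $K_{g-1}$.
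\end{enumerate}
\end{theorem}

Together the three theorems give $H_*(\exp_k\Sigma;\Z[\frac12])$ for every
closed surface, and $H_*(\exp_k\Sigma;\Z)$ for the sphere and the
non-orientable surfaces. They fall short of the full integral answer in one
respect: for orientable $\Sigma$ of positive genus we count the $2$--primary
cyclic summands but do not find their orders.

Section~\ref{model} sets up the model. We treat the sphere in
section~\ref{sphere}, and non-orientable surfaces and characteristic two in
section~\ref{nonor}. Sections~\ref{tensor} and~\ref{genus} contain the main
case, and section~\ref{small} gives examples.

\section{An algebraic model}\label{model}

\subsection{Removing the basepoint}

\begin{proof}[Proof of Theorem~\ref{split}]
For a pointed set $S$ let $A$ be the ring with basis the finite subsets of $S$,
multiplied by union. Let $A_k$ be spanned by those of size at most $k$,
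including $\emptyset=1$. Put $x=\{*\}$, $\epsilon=1-2x$ and
$\xi_\sigma=\{\sigma\}-x$, so that $\xi_\sigma^2=\epsilon\xi_\sigma$. Let $G_k$
be spanned by the products of exactly $k$ factors $\epsilon$ or $\xi_\sigma$.
This subgroup is natural in $S$, and is spanned by the elements
\[
\epsilon^{k-|I|}\prod_{\sigma\in I}\xi_\sigma,\qquad
I\subseteq S\setminus\{*\},\quad|I|\le k.
\]
Such an element is congruent to $I$ modulo $xA_{k-1}$, and its product with $x$
is $\pm xI$ plus a combination of smaller sets. Hence
$A_k=xA_{k-1}\oplus G_k$, and $x\colon G_k\to xA_k$ is an isomorphism. Finite
subset spaces may be formed levelwise on simplicial
sets~\cite[section~2]{surfaces}, and levelwise $A_k$, $xA_{k-1}$ and $xA_k$ are
the chains on $\exp_kX\sqcup\{\emptyset\}$, $\exp_k(X,*)$ and
$\exp_{k+1}(X,*)$.
\end{proof}

\subsection{The chain complexes}

Write $\Gamma[b]$ for the divided power algebra with basis $b^{[j]}$. The
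\emph{weight} of a subset is its number of points other than $*$. We recall
from~\cite[section~3]{graphs} that the cellular chains on the based finite
subsets of a wedge of $m$ circles form the differential graded ring
\[
\Omega_m=\textstyle\bigwedge[a_1,\dots,a_m]\otimes\Gamma[b_1,\dots,b_m],
\qquad\partial b_i^{[j]}=-a_ib_i^{[j-1]} .
\]
Here $a_i$ has weight and dimension $1$, and $b_i$ has weight and dimension
$2$. The attaching map of the $2$--cell of $\Sigma$ induces a ring map
$\phi\colon\Omega_1\to\Omega_m$. By~\cite[section~4]{surfaces},
\[
\begin{array}{lll}
\phi(a)=0,&\phi(b)=2\sum_{i\le g}a_ia_{i+g}&(\Sigma\text{ orientable}),\\[2pt]
\phi(a)=2\sum a_i,&\phi(b)=2\sum b_i+4\sum_{i<j}a_ia_j
&(\Sigma\text{ non-orientable}).
\end{array}
\]
To handle all $n$ at once we adjoin a variable $t$ of weight $1$ and dimension
$0$, and put $\partial b_i=-ta_i$ in $\Omega_m[t]$.

\begin{lemma}\label{bar}
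The chain complex of $\exp_{n+1}(\Sigma,*)$ is equivalent to the weight $n$ part
of
\[
(\Omega_m[t]\otimes\Gamma[z])\otimes^L_{\Gamma[w]}\Z,
\]
where $z$ has weight $1$ and dimension $2$, $\partial z=\phi(a)$, and $w^{[j]}$
acts as $(tz+\phi(b))^{[j]}$.
\end{lemma}

\begin{proof}
By~\cite[Theorem~6]{surfaces} a cell consists of a sequence of non-empty columns
of points in the $2$--cell, together with a cell of $\Omega_m$. Regard each
column as a basis element of $O=\Omega_1[t]$. By~\cite[Theorem~7]{surfaces} the
boundary is the sum of the internal differential, the products of adjacent
columns, and the action of the last column through $\phi$. Up to the
orientation of cells this is the bar construction for
$\Z[t]\otimes_O^L\Omega_m[t]$.

Let $O'=O\otimes\Gamma[z]$ with $\partial z=a$. Then
$\Omega_m[t]\otimes^L_O\Z[t]\simeq(\Omega_m[t]\otimes_OO')\otimes^L_{O'}\Z[t]$.
Substituting $w=b+tz$ expresses $O'$ as the tensor product of $\Gamma[w][t]$
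with $\bigwedge[a]\otimes\Gamma[z]\simeq\Z$. So we may take the derived tensor
product over $\Gamma[w][t]$ instead of $O'$.
\end{proof}

For orientable $\Sigma$ we dualise. The graded dual of $\Gamma=\Gamma[w]$ is the
coordinate ring $\Z[\lambda]$ of the additive group $U$. The bar complex
dualises to the normalised Hochschild complex $(C^*(U,-),\delta)$, whose
cochains of \emph{degree} $q$ are polynomials in $\lambda_1,\dots,\lambda_q$. It
has the usual cup products. The dual of $\Gamma[z]$ is $\Z[\zeta]$, with action
$\zeta\mapsto\zeta+\lambda$. For a complex $(M,d)$ of $U$--modules over a ring
$R$ put
\[
C(M)=C^*(U,M),\qquad C_\zeta(M)=C^*(U,R[\zeta]\otimes M),\qquad
D=\delta+(-1)^qd .
\]
Each $\lambda_i$ has weight and dimension $2$, and the degree $q$ is added to
the dimension. Setting $t=1$ in Lemma~\ref{bar}, we see that the cohomology of
$\exp_{n+1}(\Sigma,*)$ is that of $C_\zeta(\Omega_{2g}^*)$ modulo cochains of
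weight greater than $n$. The whole complex has cohomology $R$, since
$\Omega_{2g}^*\simeq R$ and $R[\zeta]$ is the regular representation.

\subsection{Leading terms}

Let $R$ be $\Q$ or $\Z/p^\epsilon$. For an $R$--module $A$ graded by weight and
dimension, write $[A]=\sum\operatorname{length}(A_{n,i})s^ny^i$.

Let $C$ be one of the complexes above, filtered by weight. The $E_1$ term is
the cohomology for the weight-preserving part of $D$. A cocycle whose terms
have weight at least $n$ has a \emph{leading term} of weight $n$ in $E_1$. Let
$Z$ and $B$ be spanned by the leading terms of cocycles and coboundaries
respectively. Then $E_\infty=Z/B$, and $B$ is made up of the targets of the
differentials. Pairing sources with targets gives
\begin{equation}\label{count}
[E_1]=[H^*(C)]+(1+y^{-1})[B]\qquad\text{at }s=1.
\end{equation}
A source of weight $n_1$ with target of weight $n_2$ survives modulo weights
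greater than $n$ exactly when $n_1\le n<n_2$. So for
$C=C_\zeta(\Omega_{2g}^*)$ we have
\begin{equation}\label{bars}
(1-s)P=[E_1]-1-(1+y^{-1})[B].
\end{equation}
Over $\Z/p^\epsilon$ the series $P$ is understood to record the lengths of the
reduced cohomology groups.

\section{The two-sphere}\label{sphere}

\subsection{The cohomology of the additive group}

We have $\Gamma\otimes\F_p=\bigotimes_i\F_p[w_i]/(w_i^p)$, where
$w_i=w^{[p^i]}$. The monomials therefore form a basis of $H^*(U,\F_p)$, with
$x_i$ the class of $\lambda^{p^i}$ and $v_i=\beta x_i$ its Bockstein
(see~\cite[I.4]{Ja}). Thus $[H^*(U,\F_p)]=E_0$. For $l\ge1$ let $\cS_l$ be the
subalgebra on the letters of index at least $l$. Its series is $S_l$, and
$\beta$ is exact on it in positive degrees.

Let $J_\kappa$ be the module of polynomials in $\zeta$ of degree less than
$\kappa$. If $\kappa=ap^i$ with $1\le a<p$, then over $\F_p$ it is dual to
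$\Gamma/(w_i^a,w_{i+1},\dots)$. The K\"unneth theorem gives:
\begin{equation}\label{kun}
\parbox{0.85\textwidth}{$H^*(U,J_\kappa/p)$ is killed by $v_1,\dots,v_i$. It is
free over $\cS_{i+1}$ on the class $1\in H^0$ and one class in $H^1$ of
polynomial degree $\kappa$.}
\end{equation}
If $i=\ord_pn$ then $n+\kappa(n)$ is the next multiple of $p^{i+1}$ after $n$,
so $\kappa(n)$ has this form. Over $\Z_{(p)}$ there is a $U$--equivariant
embedding
\begin{equation}\label{emb}
J_{\kappa(n)}\to\Z_{(p)}[\zeta]/J_n,\qquad
\zeta^j\mapsto\zeta^{n+j}\big/\tbinom{n+j}{j}.
\end{equation}

\subsection{Field coefficients}

\begin{lemma}\label{base}
If $c(\mu)<\kappa(n)$ then $C_\zeta(\F_p)$ contains a coboundary of the form
$\zeta^n\mu$ plus terms of lower degree in $\zeta$ and higher weight. For
$\mu=v_i$ it exists over $\Z_{(p)}$. Moreover
$E_0/(1-y^2)=1+(1+y^{-1})\Delta_0$ at $s=1$.
\end{lemma}

\begin{proof}
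It suffices to treat the first letter of $\mu$ and multiply by the others. Modulo
$p$ we have $x_i=\delta\zeta^{p^i}$, and up to sign $v_i$ is the coboundary of
$((\zeta+\lambda)^{p^i}-\zeta^{p^i}-\lambda^{p^i})/p$. In each case the degree
in $\zeta$ is at most the cost of the letter, so we may apply~\eqref{emb}.

Given $(n,\mu)\neq(0,1)$, form for each $i\ge0$ the triple consisting of the
$i$th base $p$ digit of $n$ and the exponents of $x_i$ and $v_{i+1}$ in $\mu$.
Then $c(\mu)<\kappa(n)$ exactly when the first non-zero triple is $(a,1,b)$ with
$a\le p-2$, or is $(0,0,b+1)$. Replace it by $(a+1,0,b)$ or $(p-1,1,b)$
respectively. This is a bijection onto the remaining pairs, and it lowers the
dimension of $\zeta^n\mu$ by one.
\end{proof}

By~\eqref{count} these classes $\zeta^n\mu$ span $B$. Hence $P=Q_0$ for the
sphere, for every prime $p$.

\subsection{Integer coefficients}

Let $\Gamma_{\ge m}$ be the ideal spanned by the divided powers of exponent at
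least $m$. For the sphere, the complex of Lemma~\ref{bar} splits according to
the exponent of $z$ minus that of $t$. Consequently
\begin{equation}\label{spheretor}
H_i(\exp_{n+1}(S^2,*))=\bigoplus_{2N+q=i}\Tor^\Gamma_q(\Gamma_{\ge2N-n},\Z)_N,
\end{equation}
where the subscript $N$ is the polynomial degree.

\begin{lemma}\label{ideal}
For $N\ge m\geq 0$ the group $\Tor_0(\Gamma_{\ge m},\Z)_N$ is
$\Z/\gcd\{\binom Ni:1\le i\le N-m\}$. For $q\ge1$ the group
$\Tor_q(\Gamma_{\ge m},\Z_{(p)})$ is killed by $p$.
\end{lemma}

\begin{proof}
The first statement follows from the multiplication in $\Gamma$. For the second
we may take $m\ge1$. Let $i=\ord_pm$ and $\kappa=\kappa(m)$, and let
$L_m=\F_p[\zeta]/J_m$ be the dual module. By~\eqref{emb} there is an exact
sequence $0\to J_\kappa\to L_m\to L_{m+\kappa}\to0$. Iterating, $L_{m+\kappa}$
has an increasing filtration with quotients $J_{\kappa'}$, where
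$p^{i+1}\mid\kappa'$. By~\eqref{kun}, $v_{i+1}$ is locally nilpotent on
$H^*(U,L_{m+\kappa})$ and injective on $H^*(U,J_\kappa)$. So the connecting
maps vanish.

Thus $H^*(U,L_m)$ has a $\beta$--stable filtration with quotients as
in~\eqref{kun}. The two generators there are killed by $\beta$, because the
target group is zero in their polynomial degree. Hence $\beta$ is exact in
degrees at least two. A summand $\Z/p^b$ of $\Tor_q$ with $b\ge2$ would
contradict exactness in degree $q+1$. There are no free summands, since
$\Gamma_{\ge m}\otimes\Q$ is a free module.
\end{proof}

For $j\ge1$ the $p$--adic order of $\gcd\{\binom Ni:1\le i\le j\}$ is
$\max(0,\ord_pN-\lfloor\log_pj\rfloor)$. This proves
Theorem~\ref{integral}(a) for $g=0$.

\section{Non-orientable surfaces and characteristic two}\label{nonor}

The complex $\Omega_m$ is exact in positive dimensions, and its boundaries have
series $K_m$. So $\Omega_m[t]$ is the sum of $\Z[t]$ and copies of the cone of
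$t\colon\Z[t]\to\Z[t]$, counted by $K_m$. For a complex $C$ of free
$\Z[t]$--modules it follows that
\begin{equation}\label{wedge}
C\otimes_{\Z[t]}\Omega_m[t]\simeq C\oplus K_m\cdot(C/t).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{field}(b) and (c)]
Modulo two $\phi$ vanishes in positive dimensions. The complex of
Lemma~\ref{bar} is then~\eqref{wedge}, with $C$ the complex of the sphere. Since
$[H_*(C/t)]=E_0/(1-uy)$ we obtain (b).

For non-orientable $\Sigma$ use the new generators $a=\sum a_i$ and
$b=\sum b_i+2\sum_{i<j}a_ia_j$ to write
$\Omega_g=\Omega_1\otimes\Omega_{g-1}$. The complex is then~\eqref{wedge}, with
$m=g-1$ and $C$ the complex of the projective plane. Over $\Z[\frac12]$ the map
$\phi\colon\Omega_1\to\Omega_1$ is an isomorphism, so $C\simeq\Z[\frac12][t]$.
This gives (c), and shows that there is no odd torsion.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{integral}(b)]
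Work over $\Z_{(2)}$, with $C$ as just above. Let $G_m$ be $\Gamma[b]_{\ge m}$
with $w$ acting as $2b$. Since $2N$ divides $2^i\binom Ni$ for $i\geq1$, the
group $\Tor_0(G_m,\Z)_N$ is $\Z$ for $N=m$ and $\Z/2N$ for $N>m$. Modulo two
the action on $G_m$ is trivial. Filtering by the exponent of $b$, we see that
the Bockstein is exact in degrees at least two, as it is on $H^*(U,\F_2)$. As in
Lemma~\ref{ideal}, the higher $\Tor$ groups are killed by two.

Now $C/t$ is the tensor product of $G_0\otimes^L_\Gamma\Z$ with
$\bigwedge[a]\otimes\Gamma[z]$, where $\partial z=2a$. The latter has homology
$\Z$ in dimension zero and otherwise only copies of $\Z/2$. Through
\eqref{wedge} this accounts for the last family in the theorem.

The complex $C$ splits according to $m=2N-n$, where $N$ is the polynomial degree
in $a,b,z,w$. The $m$th summand arises from the subcomplex
\[
\Gamma[z]_{\ge m}\otimes\Gamma[b]\longrightarrow
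a\,\Gamma[z]_{\ge m-1}\otimes\Gamma[b]
\]
of $\bigwedge[a]\otimes\Gamma[b,z]\simeq\Gamma[w]$, with $t=1$ and $w=z+2b$.
Only $m\ge1$ contributes reduced homology. The differential of the quotient
complex is then onto, and its kernel $L$ has rank one in each degree $N$,
generated by $w^{[N]}/2^{\max(0,N-m+1)}$. So for $N\ge1$ the group
$\Tor_q(L,\Z)_N$ contributes to $H_*(C)$ in dimension $2N+q-1$. It vanishes
unless $N\geq m$, so we may suppose $n/2<N\le n$, and $N-m=j$.

There is an exact sequence $0\to G_m\to L\to\Gamma/\Gamma_{\ge m}\to0$, whose
evident additive splitting is equivariant modulo two. The connecting map of bar
complexes is therefore twice a chain map. Each bar complex is equivalent to the
sum of its homology groups, and in the derived category any map to or from
$\Z/2$ is killed by two. By Lemma~\ref{ideal} and the first paragraph, the only
component that can be non-zero is
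\[
\Z/\gcd\bigl\{\tbinom Ni:1\le i\le j\bigr\}
=\Tor_1(\Gamma/\Gamma_{\ge m},\Z)_N\longrightarrow\Tor_0(G_m,\Z)_N ,
\]
and all other summands have order two. The cokernel is $\Tor_0(L,\Z)_N$. This is
cyclic, of order the greatest common divisor of the numbers
$2^{\min(i,j+1)}\binom Ni$ for $1\le i\le N$, which is
$2^{\min(\ord_2N,j)+1}$. The kernel is zero if $j=0$. Otherwise it is cyclic,
and comparing orders gives the stated exponent.
\end{proof}

\section{Tensor powers of the standard representation}\label{tensor}

From now on $p$ is odd and $R=\Z/p^\epsilon$. Let $V$ have basis $e,f$, with
$\lambda\in U$ fixing $e$ and sending $f$ to $f+\lambda e$. Give $e$, $f$ and
$\lambda$ the \emph{heights} $1$, $-1$ and $-2$, and give $e$ and $f$ weight and
dimension $0$ and $2$. Let $L$ be a direct sum of tensor powers of $V$, and put
$H=H(L)=H^*(U,L)$. We write $H^q_\nu$ for the part of degree $q$ and
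\emph{level} $\nu$, where level means height plus one. All maps of modules will
be defined over $\Z_{(p)}$.

There is a long exact sequence
\begin{equation}\label{les}
\cdots\to H(L)\xrightarrow{e}H(L\otimes V)\xrightarrow{\pi}H(L)
\xrightarrow{x_0}H(L)\to\cdots,
\end{equation}
in which $e$ and $\pi$ raise height by one. In particular
\begin{equation}\label{lescount}
[H(L\otimes V)]=(1+u^2)[H]-(1+y^{-1})[x_0H].
\end{equation}
The module structure of $H$ and the exponent of its torsion are essentially
known from~\cite{BS}. What we need in addition is that $x_0H$ is a
\emph{natural} direct summand.

For a monomial $\mu\in\cS_1$ let $\ell=\ell(\mu)$ be $p^l$, where $l$ is the
index of its first letter, and let $\ell(1)=\infty$. Over $\F_p$ the
\emph{pieces} of $H$ are the subspaces
\[
\mu H^1_\nu\quad(-\ell<\nu<0),\qquad
\mu H^0_\nu\quad(0<\nu<\ell,\ \mu\text{ not beginning with an }x).
\]
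A piece is \emph{top} if $\nu=-1$ or $\nu=\ell-1$. Let $H^\tp$ be the sum of the
top pieces, and $H^\nx$ the sum of those with $\nu=-2$ or $\nu=\ell-2$. Pieces
for $\epsilon\ge2$, with the same labels, are defined in the proof below. Call
a quantity \emph{linear} if its value over $R$ is its value over $\F_p$ plus
$\epsilon-1$ times its value over $\Q$.

\begin{lemma}\label{pieces}
$H$ is the direct sum of its pieces, and their lengths are linear. Moreover:
\begin{enumerate}
\item[(a)] $U$--maps of height zero preserve the pieces. Those of height one
kill the top pieces, and on the others increase the label $\nu$ by one.
\item[(b)] $H^\tp=x_0H=\ker e$, and $e$ maps $H^\nx$ isomorphically onto
$H(L\otimes V)^\tp$.
\item[(c)] $H^q_\nu\subseteq H^\tp$ if $q\ge1$ and $\nu\ge2-3q$.
\item[(d)] For $L=V^{\otimes j}$ over $\F_p$, the pieces $\mu H^1_{-1}$ and
$\mu H^0_{\ell-1}$ have dimensions $(A_\ell^j)_{1,1}$ and
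$(A_\ell^j)_{1,\ell-1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
First let $R=\F_p$. We use the following facts about
$SL_2$~\cite{Do},~\cite[II.E]{Ja}. The module $V^{\otimes j}$ is a sum of
indecomposable tilting modules $T=T(m)$. The dimension of $H^0_\nu(T)$ is the
coefficient in the character of $T$ of the character $\chi_\nu$ of
$\operatorname{Sym}^{\nu-1}V$. If $m=m_0+(a-1)p^k$ with
$p^k-1\le m_0\le2p^k-2$ and $1\le a<p$, then
\[
T(m)=T(m_0)\otimes(\operatorname{Sym}^{a-1}V)^{[k]},
\]
where $[k]$ denotes the Frobenius twist. Finally, $T(m_0)$ is free over the
distribution algebra of the Frobenius kernel $U_k$.

By freeness the $U_k$--invariants of $T(m_0)$ have heights between $0$ and
$2p^k-2$, so $U/U_k$ acts trivially on them. Hence $H(T)$ is their tensor product
with $H^*(U/U_k,(\operatorname{Sym}^{a-1}V)^{[k]})$, to which~\eqref{kun}
applies. Put $\ell'=p^{k+1}$. We find that $H(T)$ is free over $\cS_{k+1}$ on
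$H^0$, which has levels in $(0,\ell')$, and a subspace $G\subseteq H^1$ with
levels in $(-\ell',0)$. A letter of index $i$ lowers the level by $2p^i$, so
\begin{equation}\label{van}
H^1_\nu(T)=0\ \ (\nu\ge0),\qquad H^2_\nu(T)=0\ \ (\nu\ge-\ell'),\qquad
H^3_\nu(T)=0\ \ (\nu\ge-2\ell').
\end{equation}

If $\ell(\mu)<\ell'$ then $3\ell(\mu)\le\ell'$, and by~\eqref{van} the first
letter of $\mu$ kills $H^0_\nu$ and $H^1_\nu$ in the permitted ranges. These
pieces of $H(T)$ are zero. If $\ell(\mu)=p^l\ge\ell'$, then the sum of the
$H^1_\nu$ with $\nu>-p^l$ is $G\oplus\bigoplus_{k<i<l}x_iH^0$. So every subspace
$\mu G$ or $\mu H^0$ with $\mu\in\cS_{k+1}$ is accounted for exactly once, an
initial $x_i$ in the latter being absorbed into $H^1$. This proves the
decomposition.

For (a) we need only $H^1_0=0$ and $v_lH^0_{p^l}=0$. The second holds in $T$
by~\eqref{van} if $p^l<\ell'$, and trivially otherwise. By (a)
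and~\eqref{les}, $H^\tp\subseteq\ker e=x_0H$. Conversely, comparing levels gives
$x_0H^0\subseteq H^1_{-1}$ and $x_0G\subseteq v_{k+1}H^0_{\ell'-1}$, and
multiplying by $\cS_{k+1}$ gives $x_0H\subseteq H^\tp$. The last claim of (b)
follows because $\pi$ kills $H(L\otimes V)^\tp$. Part (c) is read off from the
levels of the pieces, using $p\ge3$.

For (d), note that $x_0\colon H^0_1\to H^1_{-1}$ is an isomorphism, since
$H(L\otimes V)$ vanishes at level zero. So we must count $\chi_1$ and
$\chi_{\ell-1}$ in the summands with $\ell'\le\ell$. Their characters are
combinations of $\chi_1,\dots,\chi_{\ell-1}$, while those of the other summands
are divisible by $\chi_\ell$, by freeness. Modulo $\chi_\ell$, multiplication by
$\chi_2$ has matrix $A_\ell$ in this basis.

Now let $\epsilon\ge2$. If $\mu$ ends in $x_l$ with $l\geq1$, let $\mu^\sharp$
be obtained by changing that letter to $v_l$. Over $\F_p$, let $H^x$ be the sum
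of the pieces whose monomial ends in an $x$, and let $\mu\alpha$ lie in one of
them. By its level, $\beta\alpha$ involves only letters of smaller index than
those of $\mu$. Hence $\beta(\mu\alpha)\equiv\pm\mu^\sharp\alpha$ modulo $H^x$.
The map $\mu\alpha\mapsto\mu^\sharp\alpha$ is an isomorphism of pieces. The
only pieces ending in a $v$ that it misses are the
$v_lH^0_\nu=\beta(x_lH^0_\nu)$. So $\beta$ is exact in degrees at least two,
where $H^x$ is a complement to its kernel.

The cohomology over $\Z_{(p)}$ is therefore killed by $p$ in degrees at least
two. It is free in lower degrees, because $H^0$ and $H^1$ share no level modulo
$p$. Let $\iota$ be induced by $p^{\epsilon-1}\colon\F_p\to R$, and let
$\beta_R$ be the integral Bockstein followed by reduction to $R$. By universal
coefficients the cohomology over $R$ is
\[
\bigoplus_\nu H^0_\nu\oplus\bigoplus_\nu H^1_\nu\oplus\iota H^x\oplus
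\beta_RH^x\oplus\bigoplus_{l\ge1}\bigoplus_{0<\nu<p^l}v_lH^0_\nu .
\]
We take these as its pieces, dividing $H^x$ as before and using the labels
$\mu^\sharp$ in $\beta_RH^x$. Linearity, (a) and (c) follow from the case of
$\F_p$. Finally $H^\tp\subseteq x_0H$ by (a). Both have linear length, the
latter by~\eqref{lescount}, and they agree over $\F_p$ and $\Q$. This gives (b).
\end{proof}

\section{Orientable surfaces}\label{genus}

We first analyse the spectral sequence of $C(\Omega_{2g}^*)$, one handle at a
time, and then restore the variable $\zeta$.

\subsection{One handle}

We have $\Omega_{2g}^*=(\Omega_2^*)^{\otimes g}$. As
$F=b_1^{[i]}b_2^{[j]}$ varies, the non-zero elements among
\[
\partial F,\qquad F,\qquad a_1a_2F,\qquad a_2b_1^{[i+1]}b_2^{[j]}
\]
form a basis of $\Omega_2$. For each $F$ their span is preserved by $\partial$
and by $w=2a_1a_2$. Dualising and rescaling, we find that $\Omega_2^*$ is the sum
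of a complex $\cN_0$, and a complex $\cN$ shifted by the weight of $F$ for each
$F\ne1$. Here
\[
\cN=R\bar h\oplus V\oplus Rh,\qquad\cN_0=V\oplus Rh,\qquad d\bar h=e,\quad df=h.
\]
The elements $\bar h$ and $h$ are invariant, of height zero, and of weight and
dimension $-1$ and $3$.

Define a second odd operator by $\rho\bar h=-f$, $\rho e=h$ and
$\rho f=\rho h=0$. Let $M$ be a tensor product of copies of $\cN_0$ and $\cN$,
with $d$ and $\rho$ acting as derivations. They anticommute, have square zero,
and have heights $1$ and $-1$. Conjugation by $\lambda\in U$ fixes $d$ and sends
$\rho$ to $\rho-\lambda d$. This has two consequences. First, for a
$\delta$--cocycle $\alpha$ of degree $q$,
\begin{equation}\label{d2}
D\bigl((-1)^q\rho\alpha-x_0\alpha\bigr)=d\rho\alpha .
\end{equation}
Second, there are $U$--maps of height zero
\[
M\xrightarrow{\xi'}M\otimes V\xrightarrow{\xi}M,\qquad
\xi'm=\rho m\otimes e+dm\otimes f,\quad\xi(m\otimes e)=dm,\quad
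\xi(m\otimes f)=-\rho m,
\]
with $\xi\xi'=2d\rho$.

\subsection{Adding a handle}

Let $B\subseteq Z\subseteq H=H(M)$ be the leading terms for $C(M)$. We use primes
for $M'=M\otimes\cN_0$, so that $H'=H(M\otimes V)\oplus Hh$.

The following operation will be used repeatedly. Let $\sigma$ be a cocycle of
weight at least $n$ with leading term $x_0\alpha$. After adding a coboundary we
may suppose that its weight $n$ part is the cochain $x_0\alpha$. Since
$\delta(\alpha\otimes f)=x_0\alpha\otimes e$, the cocycle
$\sigma\otimes e-D(\alpha\otimes f)$ has weight at least $n+1$, and its leading
term has $h$--component $\pm\alpha$. We call this \emph{promoting} $\sigma$.
The same construction works in $C_\zeta(M)$, without raising the degree in
$\zeta$, whenever the leading term lies in $R[\zeta]\otimes H^\tp$.

\begin{lemma}\label{handle}
We have $B=dH+d\rho H$ and $B^\tp=d(H^\nx)$. For $A=Z$ and for $A=B$, taking the
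$h$--component gives an exact sequence
\[
0\to e(A)\to A'\to x_0^{-1}(A)\to0 .
\]
\end{lemma}

\begin{proof}
Put $B_0=dH+d\rho H$. It lies in $B$ by~\eqref{d2}, and is the sum of its
intersections with the pieces by Lemma~\ref{pieces}(a). Since
$B_0\subseteq\xi H(M\otimes V)$, Lemma~\ref{pieces} gives
\[
B_0^\tp\subseteq\xi\bigl(H(M\otimes V)^\tp\bigr)=\xi e(H^\nx)=d(H^\nx)
\subseteq B_0^\tp .
\]
Thus $B_0^\tp=x_0\xi H(M\otimes V)$, and so
$x_0^{-1}(B_0)=\ker x_0+\xi H(M\otimes V)$.

On $M\otimes V\subseteq M'$ the $h$--components of $d$ and $d\rho$ are $\pm\pi$
and $\pm\xi$. As $\pi$ has image $\ker x_0$, the $h$--components of $B_0'$
include $x_0^{-1}(B_0)$. Also $e(B_0)\subseteq B_0'$, because
$dm\otimes e=d(m\otimes e)$ and
$d\rho m\otimes e=d\rho(m\otimes e)\pm d(m\otimes h)$. Similarly
$e(Z)\subseteq Z'$, and by promotion the $h$--components of $Z'$ include
$x_0^{-1}(Z)$.

Now count at $s=1$. By~\eqref{les}, $[H']=[H]+(y^2+y^3)[\ker x_0]$. The
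complexes $C(M)$ and $C(M')$ have the same cohomology, so~\eqref{count} gives
$[A']=[A]+y^3[\ker x_0]$ for $A=Z,B$. Since $\ker e=x_0H$, this equals
$[e(A)]+y^3[x_0^{-1}(A)]$. Hence if $B_0=B$ then $B_0'=B'$ and both sequences are
exact. This proves the lemma for $M=\cN_0^{\otimes g}$ by induction.

Otherwise $M\cong\cN\otimes L$ for some $L$. Now $\cN$ is free on $\bar h$ over
$\bigwedge[d,\rho]$. The equivariant bijection
$\theta\bar h\otimes m\mapsto\theta(\bar h\otimes m)$, for
$\theta\in\bigwedge[d,\rho]$, lets us suppose that $d=\rho=0$ on $L$. Then
\begin{equation}\label{free}
H=\bar hH(L)\oplus H(V\otimes L)\oplus hH(L),\qquad B_0=eH(L)\oplus hH(L).
\end{equation}
The complex is acyclic, and~\eqref{count} and~\eqref{lescount} give $Z=B=B_0$.
\end{proof}

\subsection{The surviving classes}

Let $M=\cN_0^{\otimes g}$, so that $C(M)$ has cohomology
$H^*(U,R)e^{\otimes g}$. Put $\mu_R=\mu$ if $\epsilon=1$ or
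$\mu\in\{1,x_0\}$. For $\epsilon\ge2$ and $\mu$ ending in $x_l$ with $l\ge1$,
put $\mu_R=\iota\mu$ and $(\mu^\sharp)_R=\beta_R\mu$. Then $H^*(U,R)$ is the
direct sum of the cyclic groups $R\mu_R$. They have order $p$, except that $1$
and $x_0$ have order $p^\epsilon$.

An \emph{$(n,\mu)$--cocycle} is a cocycle of $C_\zeta(M)$ of degree $n$ in
$\zeta$ and weight at least $n+\wt\mu+r_g(\mu)$, whose coefficient of $\zeta^n$
represents $\mu_Re^{\otimes g}$ in $C(M)$. We take its leading term in that
weight.

\begin{lemma}\label{special}
There is an $(n,\mu)$--cocycle whenever $n=0$ or $c(\mu)<\kappa(n)$. For $n=0$
it may be chosen with leading term $\eta_\mu$ in a single piece, which is top
exactly when $r_{g+1}(\mu)>r_g(\mu)$. The module $Z/B$ is the direct sum of the
groups generated by the $\eta_\mu$, and these have the same orders as the
$\mu_R$.
\end{lemma}

\begin{proof}
A cochain with $m$ factors $h$ has level $1+g+2m$ minus its weight. The
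differential raises both the dimension and the sum of $m$ and the degree by one,
and we take all cocycles homogeneous for these two gradings. Suppose $\mu$ has
$q$ costs with sum $|\mu|$, so that $\wt\mu=|\mu|+q$, and let $r=r_g(\mu)$. Then
the coefficient of $\zeta^{n-j}$ in the leading term of an $(n,\mu)$--cocycle
lies in
\begin{equation}\label{level}
H^{q-r+j}_\nu,\qquad\nu=1+g-|\mu|-(q-r)-3j .
\end{equation}

\emph{Existence over $\F_p$.} We use induction on $g$, starting from
Lemma~\ref{base}. If $r_{g+1}(\mu)=r_g(\mu)$ we tensor with $e$. Otherwise
$g+1=c_1+\dots+c_{r+1}$, and we must find a cocycle that can be promoted. Let
$\gamma$ be the letter to which $c_{r+1}$ belongs. Later letters can be
multiplied in afterwards, so suppose $\mu=\mu_1\gamma$.

If $c_{r+1}$ is the second cost of $\gamma$, the coefficients~\eqref{level} lie in
$H^{1+j}_{-1-3j}$. They are top by Lemma~\ref{pieces}(c).

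If it is the first cost and $\mu_1\ne1$, use $\pm\gamma$ times an
$(n,\mu_1)$--cocycle. The coefficients are $\gamma\alpha_j$ with
$\alpha_j\in H^j_{c(\gamma)-3j}$. As $c(\gamma)\ge2$, the $\alpha_j$ with
$j\ge1$ lie in $H^\tp=x_0H$, and hence so do their multiples. The class
$\gamma\alpha_0$ lies in $H^1_{-1}$ if $\gamma=x_l$ and in $v_lH^0_{p^l-1}$ if
$\gamma=v_l$, so it is top also.

If it is the first cost and $\mu_1=1$, tensor the cocycle of Lemma~\ref{base}
with $e^{\otimes g}$. The leading term is $\zeta^n\gamma e^{\otimes g}$, which
is top for the same reason.

\emph{Existence over $R$.} The cases $\mu=1,x_0$ are as before, and for other
monomials ending in an $x$ we apply $\iota$. Let $\mu=\mu_1v_l$. Until a cost of
the last letter is counted by $r_g$, we apply $\beta_R$ to $x_l$ times an
$(n,\mu_1)$--cocycle over $\F_p$. If $\mu_1=1$ we use instead the integral
cocycle of Lemma~\ref{base}. When the first cost is reached, the coefficients of
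the leading term are $\beta_R(x_l\alpha_j)$, with $\alpha_j$ as above. For
$j=0$ this lies in $v_lH^0_{p^l-1}$, and for $j\ge1$ it is a multiple of $x_0$.
So we may promote. The second cost is handled by~\eqref{level} as before.

\emph{The classes $\eta_\mu$.} Over $\F_p$ write $\mu=\mu_1\mu_2$, where $\mu_1$
consists of the letters having a cost among $c_1,\dots,c_r$. Let
$b=g-c_1-\dots-c_r$, so that $0\le b<c_{r+1}$, with $c_{q+1}=\infty$.
Multiplying a $(0,\mu_1)$--cocycle by $\mu_2$ gives $\eta_\mu=\mu_2\alpha$,
where $\alpha$ lies in $H^0_{1+b}$ or $H^1_{b-c_{r+1}}$. If $\alpha\in H^0$ and
$\mu_2$ begins with an $x$, absorb that letter into $\alpha$. In every case we
obtain an element of a single piece, which is top exactly when $b=c_{r+1}-1$.
Over $R$ the construction gives $\iota$ or $\beta_R$ of such an element of $H^x$,
or an element of $v_lH^0_{1+b}$, or a class of degree at most one with level
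given by~\eqref{level}. The same conclusion follows.

The last claim is proved by induction on $g$. By Lemma~\ref{handle}, $Z'/B'$ has
the submodule $e(Z)/e(B)\cong(Z/B)/(Z/B)^\tp$, and $x_0$ identifies the quotient
with $(Z/B)^\tp$. Cohomologous cocycles have leading terms of any given weight
congruent modulo $B'$. So $\eta'_\mu$ is congruent to $e(\eta_\mu)$ if
$\eta_\mu$ is not top, and by promotion it maps to $\pm\eta_\mu$ in the quotient
if $\eta_\mu$ is top. Hence the $\eta'_\mu$ generate $Z'/B'$. Each is killed by
the order of $\mu_R$, and comparing lengths shows that the sum is direct with
these orders.
\end{proof}

\subsection{Completing the proofs}

\begin{proof}[Proof of Theorem~\ref{field}(a)]
As $p\to\infty$ each coefficient of our series stabilises at its value for
$p=0$, and a finite complex has $p$--torsion for only finitely many $p$. So we
may take $\F=\F_p$ with $p$ odd. Let $H,Z,B$ now refer to $C(\Omega_{2g}^*)$. We
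claim that
\[
[Z/B]=E_g,\qquad[H^\tp]=W_g,\qquad[H]=Y_g,\qquad[H^\tp/Z^\tp]=\Lambda_g .
\]
The first equality is Lemma~\ref{special}. As a $U$--module $\Omega_2^*$ consists
of copies of $V$ counted by $(1-u^2)^{-2}$ and trivial modules counted by
$2u(1-u^2)^{-2}$. A class of level $\nu$ in $H(V^{\otimes j})$ has weight
$j+1-\nu$. So the second equality follows from Lemma~\ref{pieces}(d), and the
third from~\eqref{lescount}.

For the fourth, Lemma~\ref{handle} and~\eqref{d2} show that the spectral sequence
has only two non-zero differentials, and that the second attains its whole image
on $H^\tp=x_0H$. By Lemma~\ref{special}, $Z$ is the sum of its intersections with
the pieces. Therefore
\begin{equation}\label{kerd}
\ker d=H^\tp+Z,\qquad[B/dH]=su\,[H^\tp/Z^\tp],\qquad
d\colon H^\nx/Z^\nx\xrightarrow{\ \cong\ }B^\tp .
\end{equation}
Consider the summands of $\Omega_{2g}^*\otimes\Omega_2^*$. By~\eqref{free}, each
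$\Omega_{2g}^*\otimes\cN$ contributes $u^{-1}W_g$, and these summands are counted
by $(1-u^2)^{-2}-1$. For $\Omega_{2g}^*\otimes\cN_0$ we have
$H'^\tp=e(H^\nx)\oplus H^\tp h$. Since $x_0H^\tp=0$, Lemma~\ref{handle} gives
$H'^\tp/Z'^\tp\cong H^\nx/Z^\nx$. By~\eqref{kerd}, Lemma~\ref{special} and
induction this contributes
\[
u^{-1}[B^\tp]=u^{-1}\Bigl(W_g-\Lambda_g-\frac{E_g-E_{g+1}}{1-s}\Bigr).
\]
The sum is the recursion~\eqref{rec}, which proves the claim. From~\eqref{kerd}
we also have
\begin{equation}\label{two}
Y_g=E_g+(1+u^{-1})[dH]+(1+su)\Lambda_g,\qquad[B]=[dH]+su\Lambda_g .
\end{equation}

Now let $B_\zeta\subseteq R[\zeta]\otimes H$ consist of the leading terms of
coboundaries in $C_\zeta(\Omega_{2g}^*)$. Let $I_n\subseteq H$ consist of the
coefficients of $\zeta^n$ in its elements of degree at most $n$ in $\zeta$. Then
$[B_\zeta]=\sum_n(uy)^n[I_n]$.

We show that $B\subseteq I_n$. For a $\delta$--cocycle $\alpha$, the leading term
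of $D(\zeta^n\alpha)$ is $\pm\zeta^nd\alpha+n\zeta^{n-1}x_0\alpha$. Next let
$\sigma=(-1)^q\rho\alpha-x_0\alpha$. By~\eqref{d2},
\[
D(\zeta^n\sigma)=\zeta^nd\rho\alpha-n\zeta^{n-1}x_0x_0\alpha+\cdots,
\]
where the omitted terms have lower degree in $\zeta$ than the first term, and
weight at least as large. The second term has weight one less than the first.
However $x_0x_0=\delta\gamma$ with $\gamma=-\lambda^2/2$, and adding
$D(n\zeta^{n-1}\gamma\alpha)$ replaces it by terms of the omitted kind. So $I_n$
contains $dH+d\rho H=B$.

Every cocycle of positive dimension in $C_\zeta$ is a coboundary. Hence
Lemma~\ref{special} gives $\eta_\mu\in I_n$ whenever $c(\mu)<\kappa(n)$, and
coefficientwise
\begin{equation}\label{bound}
[B_\zeta]\ge\frac{[B]}{1-uy}+\Delta_g .
\end{equation}
Set $s=1$ and multiply by $1+y^{-1}$. By~\eqref{count} and Lemma~\ref{base}, both
sides become $Y_g/(1-y^2)-1$. So~\eqref{bound} is an equality, and
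\eqref{bars} gives
\[
P=Q_g+\frac{Y_g-E_g-(1+y^{-1})[B]}{(1-s)(1-uy)}.
\]
Eliminating $[B]$ by~\eqref{two} yields the theorem.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{integral}(a) for odd $p$]
Repeat the argument over $R=\Z/p^\epsilon$. By Lemmas~\ref{pieces}
and~\ref{special} the series $[H]$, $[H^\tp]$ and $[Z/B]$ are linear. By the
recursion and~\eqref{two}, so are $[H^\tp/Z^\tp]$ and $[B]$.

Only the terms of $\Delta_g$ in which $\mu$ is a single letter $x_i$ must be
changed. Over $\F_p$ there is one such term for each $N\ge1$, namely
$\zeta^{N-p^a}x_a$ with $a=\ord_pN$. Over $\Q$ it is $\zeta^{N-1}x_0$. Over $R$
we use the coboundaries $\delta(p^{\epsilon-1-b}\zeta^N)$ for $0\le b<\epsilon$.
Recall that $\ord_p\binom Nm=a-\ord_pm$ for $1\le m\le p^a$. Up to a unit, the
leading term is therefore $\zeta^{N-p^i}\iota x_i$ with $i=a-b$ if $b<a$, and
$p^{\epsilon-1-b+a}\zeta^{N-1}x_0$ otherwise. These cocycles are tensored with
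$e$ and promoted exactly as for a single letter in Lemma~\ref{special}. Their
contribution to the right side of~\eqref{bound} is
\[
s^Ny^{2N+1}\sum_{b=0}^{\epsilon-1}s^{\theta_{\max(a-b,0)}} .
\]
At $s=1$ this is linear, and so is $[B_\zeta]$ by~\eqref{count}. The bound is
thus again an equality. By~\eqref{bars},
\[
P(R)-P(\F_p)-(\epsilon-1)P(\Q)=(1+y)\sum_{N\ge1}s^Ny^{2N}
\sum_{b=1}^{\epsilon-1}\frac{s^{\theta_0}-s^{\theta_{\max(a-b,0)}}}{1-s}.
\]

A summand $\Z/p^m$ of $H_i(\exp_{n+1}(\Sigma,*))$ contributes
$(\min(m,\epsilon)-1)(1+y)s^ny^i$ to the left side. Compare $\epsilon=b$ with
$\epsilon=b+1$, for $b\ge1$. We find that summands of order greater than $p^b$
occur only in dimensions $2N$. There is one if $b<a$ and
$\theta_0\le n-N<\theta_{a-b}$, and none otherwise. When
$\theta_i\le n-N<\theta_{i+1}$ this condition says $b<a-i$, as required.
\end{proof}

\subsection{Small values of $k$}\label{small}

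For the torus with rational coefficients Theorem~\ref{field} gives
\[
P=\frac1{1-uy}\Bigl(uy+u^2+u^4y+
\frac{(2u-u^3)(1+u^3)(1+u^2y)}{(1-u^2)^2}\Bigr).
\]
In genus two it gives $(1-uy)P=(4+y)u+6u^2+10u^3+\cdots$. By
Theorem~\ref{split} the Betti numbers $b_2,\dots,b_6$ of $\exp_3\Sigma$ are
$1,5,4,2,1$ and $6,14,7,4,1$ respectively. These agree
with~\cite[Theorem~5]{surfaces}.

For $\exp_6(S^2,*)$ we obtain $\Z$, $\Z/4$, $\Z/2$ and $\Z/3$ in dimensions $10$,
$8$, $7$ and $6$, as in~\cite[section~3.3]{surfaces}. For $\exp_7(S^2,*)$ we
obtain $\Z$, $\Z/5$ and $\Z/2$ in dimensions $12$, $10$ and $8$. The reduced
homology of $\exp_6S^2$, the first case beyond those calculated there, is the
direct sum of these two lists.

\end{document}
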